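\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\OK}{\mathcal O_{\mathbb K}}
\newcommand{\q}{\mathfrak q}
\newcommand{\E}{\mathcal E}
\newcommand{\BMS}{m^{\mathrm{BMS}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An energy method for uniform exponential mixing]{An energy proof of the $3/16$ theorem for convex cocompact thin subgroups of $\SO(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
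We give a short proof of Sarkar's theorem that the frame flow mixes at a uniform exponential rate on the congruence covers of a convex cocompact thin hyperbolic manifold. The proof applies to every family of covers whose coset graphs are expanders, and it does not assume mixing on the base manifold.

We alternate the flow with an average along unstable horospheres and show that each step contracts a Hilbert norm. The contraction comes from one commutation identity in $\SO(n,1)$ and a Poincar\'e inequality. No symbolic coding, Dolgopyat operators, or $L^2$-flattening are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical background}
Selberg \cite{Sel65} showed that the Laplacian on a congruence cover of the modular surface has no eigenvalue in $(0,\frac{3}{16})$. In dynamical terms, the geodesic flows of these covers mix at an exponential rate which does not deteriorate with the level. The dynamical statement also makes sense for a \emph{thin} group $\Gamma$, that is, a Zariski dense subgroup of infinite index in an arithmetic lattice of $\SO(n,1)$, once the Haar measure is replaced by the Bowen--Margulis--Sullivan measure.

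When the critical exponent of $\Gamma$ is large, one can still argue through the Laplacian. This was done by Bourgain--Gamburd--Sarnak \cite{BGS11}, Mohammadi--Oh \cite{MO15}, and Edwards--Oh \cite{EO21}. For small critical exponent there are no $L^2$ eigenvalues to work with. Oh--Winter \cite{OW16} treated convex cocompact surfaces by combining Dolgopyat's method \cite{Dol98,Sto11} with expansion in finite groups. Sarkar \cite{Sar22} then treated frame flows in all dimensions, building on the theorem of Sarkar--Winter \cite{SW21} for a single manifold, and has recently extended the method to manifolds with cusps \cite{Sar26}.

The proof in \cite{Sar22} codes the flow by a Markov section and estimates twisted transfer operators in two regimes. High frequencies require a congruence version of the Dolgopyat operators of \cite{SW21}. Low frequencies require an analysis of the return trajectory subgroups, strong approximation, lower bounds for dimensions of representations of finite groups, and an $L^2$-flattening lemma. The purpose of this paper is to prove the same theorem without these steps.

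\subsection{Main result}
Let $n\ge2$, and let $\K\subset\R$ be a totally real number field with ring of integers $\OK$. Let $\mathbf G$ be an algebraic group over $\K$ with $\mathbf G(\R)\cong\SO(n,1)$ which is compact at the other real places. Put $G=\mathbf G(\R)^\circ$, and let $\{a_t\}<G$ be the one-parameter subgroup which gives the frame flow. Let $\tilde\pi:\tilde{\mathbf G}\to\mathbf G$ be the simply connected cover, with a fixed embedding $\tilde{\mathbf G}<\GL_N$ over $\K$. For a nonzero ideal $\q\subset\OK$, write $N_\K(\q)$ for its norm and $\pi_\q$ for reduction modulo $\q$ on $\tilde{\mathbf G}(\OK)$.

Let $\Gamma<G$ be Zariski dense, torsion-free, and convex cocompact, and suppose that $\tilde\Gamma=\tilde\pi^{-1}(\Gamma)$ lies in $\tilde{\mathbf G}(\OK)$. Put $\Gamma_\q=\Gamma\cap\tilde\pi(\ker\pi_\q)$. Let $\BMS_\q$ be the measure on $\Gamma_\q\backslash G$ induced by the Bowen--Margulis--Sullivan probability measure on $\Gamma\backslash G$. Its mass is $[\Gamma:\Gamma_\q]$. We take $C^1$ norms with respect to a fixed left-invariant Riemannian metric on $G$.

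\begin{theorem}\label{thm:main}
There exist $\eta>0$, $C>0$, and a nonzero proper ideal $\q_0\subset\OK$ such that for all square-free ideals $\q$ coprime to $\q_0$, all $\phi,\psi\in C^1_{\mathrm c}(\Gamma_\q\backslash G)$, and all $t>0$,
\begin{multline*}
\left|\int\phi(xa_t)\psi(x)\,d\BMS_\q(x)-\frac{\BMS_\q(\phi)\,\BMS_\q(\psi)}{\BMS_\q(\Gamma_\q\backslash G)}\right|\\
\le CN_\K(\q)^Ce^{-\eta t}\|\phi\|_{C^1}\|\psi\|_{C^1}.
\end{multline*}
\end{theorem}

This contains the main theorem of \cite{Sar22}, which in its 2020 version has a $C^r$ norm of $\phi$ and assumes also that the trace field of $\Gamma$ is $\K$. We deduce it from a statement with no arithmetic in it.

\begin{definition}
Fix a finite generating set $S$ of $\Gamma$ and $\kappa>0$. For a finite index subgroup $\Gamma'<\Gamma$, let $\pi$ be the action of $\Gamma$ on $\ell^2(\Gamma'\backslash\Gamma)$ by right translation. We call $\Gamma'$ \emph{$\kappa$-expanding} if
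\[
\sum_{s\in S}|\pi(s)v-v|^2\ge\kappa|v|^2\qquad\text{for all $v\in\ell^2(\Gamma'\backslash\Gamma)$ with mean zero.}
\]
\end{definition}

\begin{theorem}\label{thm:general}
Let $\Gamma<\SO(n,1)^\circ$ be any Zariski dense torsion-free convex cocompact subgroup, and fix $S$ and $\kappa$. There exist $\eta>0$ and $C>0$ such that for all $\kappa$-expanding $\Gamma'<\Gamma$, all $\phi,\psi\in C^1_{\mathrm c}(\Gamma'\backslash G)$, and all $t>0$,
\[
\left|\int\phi(xa_t)\psi(x)\,d\nu(x)-\nu(\phi)\nu(\psi)\right|\le Ce^{-\eta t}\|\phi\|_{C^1}\|\psi\|_{C^1},
\]
where $\nu$ is the Bowen--Margulis--Sullivan probability measure on $\Gamma'\backslash G$.
\end{theorem}

The proof of Theorem \ref{thm:general} uses the basic properties of Patterson--Sullivan measures, the spectral theorem, and the Peter--Weyl theorem. To pass to Theorem \ref{thm:main} we quote the expansion theorem of Salehi Golsefidy--Varj\'u \cite{GV12}, which is also the arithmetic input of \cite{Sar22}.

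\begin{remark}
We record some special cases and related results.
\begin{enumerate}
\item The case $\Gamma'=\Gamma$ is the theorem of Sarkar--Winter \cite{SW21}. It is reproved here along with the rest.
\item Square-freeness enters only through \cite{GV12}. Theorem \ref{thm:general} applies equally to any other family of moduli for which expansion is known.
\item For surfaces, Soares \cite{Soa21} showed that covers given by two-sided expanders have a uniform resonance-free strip. His proof uses the uniform Dolgopyat estimate of Magee--Naud \cite{MN20}. For geodesic flows in all dimensions, Khalil \cite{Kha23} obtained without coding an essential spectral gap which persists in finite covers, using additive combinatorics.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:general}}
The flow acts unitarily on $L^2(\nu)$, so we introduce some dissipation. Let $U$ be an average over unit balls in unstable horospheres. Let $W_b$ be the flow for a time close to $L$, averaged so as to select frequencies close to $b$. A smooth function pulled far into the past is almost constant on unstable unit balls. We may therefore replace $W_b^k$ by $(UW_b)^k$ in a correlation, at an exponentially small cost.

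Suppose that $UW_b$ almost preserves the $L^2$ norm of a function. Then $F$, the image of this function under $W_b$, is almost constant along unstable leaves and oscillates at frequency $b$ along the flow. If $L$ is large, $F$ also varies slowly along stable leaves. These properties are incompatible. At nonzero frequency, a commutator of stable and unstable moves shifts the phase of $F$. Near frequency zero, $F$ is close to a constant by expansion. Both cases are expressed by one inequality, Proposition \ref{pro:coercive}.

It remains to check that $U$ does not destroy regularity along stable leaves. This is Proposition \ref{pro:LY}. The constants in the two propositions do not involve $L$, so we can choose $L$ last and obtain a contraction in a few lines.

Several ingredients come from earlier work. Cancellation through non-integrability is Dolgopyat's idea \cite{Dol98}. Its combination with non-concentration and the Casimir operator for frame flows is in \cite{SW21}. Oh--Winter \cite{OW16} observed that this local mechanism is unaffected by covers. Working without a coding, with leafwise integrals and time averages of the flow, follows Liverani \cite{Liv04} and Khalil \cite{Kha23}. The Poincar\'e inequality is proved in the manner of Brooks \cite{Bro86} and Burger \cite{Bur88}. Proposition \ref{pro:LY} is a Lasota--Yorke inequality in a Sobolev norm, as in \cite{AGT06}. The overall scheme is related in spirit to the form of Dolgopyat's method given by Dyatlov--Jin \cite{DJ18} and to hypocoercivity \cite{Vil09}. To our knowledge, the insertion of $U$ and the resulting one-step energy estimate are new.

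\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls the measures involved. Section \ref{sec:operators} defines the operators and states the main technical bound, which Section \ref{sec:reduction} reduces to two propositions. These are proved in Sections \ref{sec:pentagon} and \ref{sec:poincare}. Section \ref{sec:proofs} deduces the theorems above.

\section{Preliminaries}\label{sec:prelim}

Until Subsection \ref{subsec:arith}, $\Gamma$, $S$, and $\kappa$ are as in Theorem \ref{thm:general}, and $\Gamma'$ is $\kappa$-expanding. Constants implied by $\ll$, $\gg$, and $O(\cdot)$ depend only on $\Gamma$, $S$, and $\kappa$.

Put $d=n-1$. We use the upper half space model with base point $o=(0,1)$, and regard $G$ as the group of orientation preserving M\"obius transformations of $\R^d\cup\{\infty\}$. Let $B_r\subset\R^d$ be the closed ball of radius $r$ about $0$, and let $e_1,\dots,e_d$ be the standard basis. With $\iota(z)=z/|z|^2$, put
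\[
a_t(z)=e^{-t}z,\qquad M=\SO(d),\qquad n_u^+(z)=z+u,\qquad n_u^-=\iota n_u^+\iota\qquad(u\in\R^d).
\]
Let $A=\{a_t\}$. Then $AM$ is the subgroup fixing both $0$ and $\infty$. We have $n_u^\pm a_t=a_tn^\pm_{e^{\pm t}u}$ and $mn_u^\pm=n^\pm_{mu}m$ for $m\in M$, and
\begin{equation}\label{eq:nminus}
n_w^-(z)=\frac{z+|z|^2w}{1+2\langle z,w\rangle+|z|^2|w|^2},\qquad
|(n_w^-)'(z)|=\frac1{1+2\langle z,w\rangle+|z|^2|w|^2}.
\end{equation}
The endpoints of a frame $g\in G$ are $g^+=g(0)$ and $g^-=g(\infty)$.

\subsection{Bowen--Margulis--Sullivan measure}
See \cite{Sul79,Rob03} for the following standard facts. Let $\Lambda$ be the limit set of $\Gamma$, $\delta>0$ its critical exponent, and $\beta$ the Busemann function. The Patterson--Sullivan measure $\mu$ at $o$ is finite, has support $\Lambda$, has no atoms, and satisfies $d\gamma_*\mu(\xi)=e^{\delta\beta_\xi(o,\gamma o)}d\mu(\xi)$ for $\gamma\in\Gamma$.

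The Hopf coordinates of $gM$ are $(g^+,g^-,t)$ with $t=\beta_{g^-}(go,o)$. The flow translates $t$. The Bowen--Margulis--Sullivan measure on $G$ is
\begin{equation}\label{eq:BMS}
d\BMS(g)=e^{\delta\beta_{g^+}(o,go)}e^{\delta\beta_{g^-}(o,go)}\,d\mu(g^+)\,d\mu(g^-)\,dt\,dm,
\end{equation}
where $dm$ is the Haar probability measure on the fibers of $G\to G/M$. It is left $\Gamma$-invariant and right $AM$-invariant, with support $\tilde\Omega=\{g:g^\pm\in\Lambda\}$. By convex cocompactness, $\Omega=\Gamma\backslash\tilde\Omega$ is compact. We scale $\mu$ so that $\Omega$ has mass one. Put $\Omega'=\Gamma'\backslash\tilde\Omega$. The measure $\nu$ is the induced measure on $\Omega'$ divided by $[\Gamma:\Gamma']$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\nu)$, also for vector valued functions.

\subsection{Leafwise measures}
For $g\in G$, define measures on $\R^d$ by
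\[
d\mu_g^\pm(u)=e^{\delta\beta_\xi(o,\,gn_u^\pm o)}\,d\mu(\xi),\qquad\xi=(gn_u^\pm)^\pm.
\]
Up to a constant factor, $\mu_g^+$ is the pullback of $\mu$ by $g$ multiplied by $|g'|^{-\delta}$, the derivative being taken from the Euclidean to the visual metric. The same holds for $\mu_g^-$ with $g\iota$ in place of $g$. Hence $\mu_g^\pm$ is weak-$*$ continuous in $g$ and depends only on $\Gamma g$, so that $\mu_x^\pm$ is defined for $x\in\Omega'$. Also, by the chain rule, for $h\in G$ and $\bar h=\iota h\iota$,
\begin{equation}\label{eq:conformal}
d\mu^+_{gh}(v)=|h'(v)|^{-\delta}\,d\mu_g^+(h(v)),\qquad
d\mu^-_{gh}(v)=|\bar h'(v)|^{-\delta}\,d\mu_g^-(\bar h(v)).
\end{equation}
In particular, for Borel sets $B\subset\R^d$,
\begin{equation}\label{eq:scaling}
\mu^\pm_{xa_t}(e^{\pm t}B)=e^{\pm\delta t}\mu_x^\pm(B),\qquad\mu^\pm_{xm}(B)=\mu_x^\pm(mB).
\end{equation}
If $x\in\Omega'$ and $u\in\supp\mu_x^\pm$, then $xn_u^\pm\in\Omega'$.

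By \eqref{eq:BMS}, the $\mu_g^\pm$ are the conditional measures of $\BMS$ on the horospheres $\{gn_u^\pm\}$. Exchanging two points of a horosphere therefore gives, for Borel $f\ge0$,
\begin{equation}\label{eq:swap}
\iint f(x,u)\,d\mu_x^\pm(u)\,d\nu(x)=\iint f(xn_u^\pm,-u)\,d\mu_x^\pm(u)\,d\nu(x).
\end{equation}

The next lemma is the only use of Zariski density in the proof of Theorem \ref{thm:general}.

\begin{lemma}\label{lem:spread}
For all $x\in\Omega'$, $r>0$, and real-linear maps $P$ from $\R^d$ to a finite dimensional Hilbert space, we have
\[
\mu_x^\pm(B_r)\ll r^\delta,\qquad
r^{-\delta}\int_{B_r}|P(u)|^2\,d\mu_x^\pm(u)\gg r^2\sum_{j=1}^d|P(e_j)|^2.
\]
\end{lemma}

\begin{proof}
We may take $x\in\Omega$ and, by \eqref{eq:scaling}, $r=1$. The first bound follows from continuity and compactness. For the second, split $P$ into real coordinates. It then suffices to show that the continuous function
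\[
(x,e)\mapsto\int_{B_1}(1-|u|)\langle u,e\rangle^2\,d\mu_x^\pm(u)
\]
does not vanish on the compact set $\Omega\times\mathbb S^{d-1}$. If it vanishes at $(x,e)$, then by \eqref{eq:scaling} the measure $\mu^\pm_{xa_{\pm t}}$ is carried by $e^\perp$ inside the open ball of radius $e^t$. Let $y\in\Omega$ be an accumulation point of $xa_{\pm t}$ as $t\to\infty$. Then $\mu_y^\pm$ is carried by $e^\perp$, so $\Lambda$ lies in a proper subsphere of the boundary. The isotropic lines corresponding to $\Lambda$ thus span a proper nonzero $\Gamma$-invariant subspace of $\R^{n,1}$. This contradicts Zariski density.
\end{proof}

From \eqref{eq:swap} and the first bound we get, for all $r>0$ and Borel $f\ge0$,
\begin{equation}\label{eq:transport}
r^{-\delta}\int\!\!\int_{B_r}f(xn_u^\pm)\,d\mu_x^\pm(u)\,d\nu(x)\ll\int f\,d\nu.
\end{equation}

\section{Averaging operators and their uniform bounds}\label{sec:operators}

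In this section $F$ is a continuous function on $\Omega'$ with values in a finite dimensional Hilbert space. Put $T_tF(x)=F(xa_t)$, and let $X$ be the skew-adjoint generator of this unitary group. We call $F$ \emph{regular} if $XF(x)=\frac d{dt}F(xa_t)|_{t=0}$ exists everywhere and is continuous.

\subsection{Leafwise seminorms}
Define
\begin{align*}
\omega^\pm(F,r)^2&=r^{-\delta}\int\!\!\int_{B_r}|F(xn_u^\pm)-F(x)|^2\,d\mu_x^\pm(u)\,d\nu(x),\\
[F]^2&=\int_0^\infty\omega^-(F,r)^2\,\frac{dr}{r^2}\in[0,\infty].
\end{align*}
These are Hilbertian seminorms, and they are invariant under right translation by $M$. One may think of $[F]$ as measuring half a derivative along stable leaves. By \eqref{eq:transport} and \eqref{eq:scaling},
\begin{equation}\label{eq:omega}
\omega^\pm(F,r)\ll\|F\|,\qquad\omega^\pm(T_tF,r)=\omega^\pm(F,e^{\pm t}r),\qquad[T_tF]=e^{-t/2}[F].
\end{equation}
Since $\omega^-(F,r)^2\le2^\delta\omega^-(F,s)^2$ for $s\in[r,2r]$, we have
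\begin{equation}\label{eq:onescale}
\omega^-(F,r)^2\ll r[F]^2.
\end{equation}
For a $C^1$ function $\phi$, Lemma \ref{lem:spread} gives
\begin{equation}\label{eq:C1}
\omega^\pm(\phi,r)\ll\min(1,r)\|\phi\|_{C^1},\qquad[\phi]\ll\|\phi\|_{C^1}.
\end{equation}

\subsection{Averaging operators}
Let $\chi(u)=c_0\max(0,2-|u|)$, where $c_0>0$ depends only on $\Gamma$ and is so small that $\int\chi\,d\mu_x^+\le\frac12$ for all $x\in\Omega$. Define
\[
\Delta F(x)=\int\chi(u)\bigl(F(x)-F(xn_u^+)\bigr)\,d\mu_x^+(u),\qquad U=I-\Delta.
\]
By \eqref{eq:swap}, $\Delta$ is self-adjoint on $L^2(\nu)$ and
\[
\langle\Delta F,F\rangle=\frac12\iint\chi(u)|F(xn_u^+)-F(x)|^2\,d\mu_x^+(u)\,d\nu(x)\le\|F\|^2.
\]
Thus $0\le U\le I$. Using also the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:U}
\begin{gathered}
\|UF\|^2\le\|F\|^2-\langle\Delta F,F\rangle,\\
\omega^+(F,1)^2\ll\langle\Delta F,F\rangle,\qquad\|\Delta F\|\ll\omega^+(F,2).
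\end{gathered}
\end{equation}

Let $L\ge1$ be a parameter, to be fixed in Section \ref{sec:reduction}. Let $p_k$ be the Gaussian density with mean $kL$ and variance $k$. For $b\in\R$, define
\[
D=X-ib,\qquad W_b=\int_\R p_1(t)e^{-ibt}T_t\,dt=e^{LD+D^2/2}.
\]
The function $W_bF$ is regular. The spectral theorem and the inequality $(1+s^2)e^{-s^2}\le1$ give the first bound below, and \eqref{eq:omega} gives the second:
\begin{equation}\label{eq:W}
\|W_bF\|^2+\|DW_bF\|^2\le\|F\|^2,\qquad[W_bF]^2\le e^{\frac14-L}[F]^2\le2e^{-L}[F]^2.
\end{equation}
Both $U$ and $W_b$ commute with $M$, preserve continuity, and preserve the property of having mean zero.

\subsection{Uniform bounds}
The following is the main technical theorem.

\begin{theorem}\label{thm:contraction}
There exist $L\ge1$ and $\theta\in(0,1)$, depending only on $\Gamma$, $S$, and $\kappa$, such that for all $b\in\R$, $k\in\mathbb N$, and $\phi\in C(\Omega')$ with $\nu(\phi)=0$,
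\[
\|(UW_b)^k\phi\|^2\le\theta^k\bigl(\|\phi\|^2+[\phi]^2\bigr).
\]
\end{theorem}

\section{Reduction to two inequalities}\label{sec:reduction}

Let $b\in\R$. Let $(\sigma,V)$ be either the trivial representation of $M$ on $\mathbb C$ or a finite multiple of a nontrivial irreducible unitary representation. A continuous $F:\Omega'\to V$ has \emph{type $\sigma$} if $F(xm)=\sigma(m)^{-1}F(x)$ for all $m\in M$. Define a unitary representation of $AM$ by $\rho(a_tm)=e^{-ibt}\sigma(m)$.

The Lie algebra of $AM$ is $\R I\oplus\mathfrak{so}(d)$. It contains the matrices
\[
Z(u,w)=2(wu^{\mathsf T}-uw^{\mathsf T})-2\langle u,w\rangle I\qquad(u,w\in\R^d).
\]
Put $Z_{jl}=Z(e_j,e_l)$. Then $Z_{jj}=-2I$, and the $Z_{jl}$ with $j<l$ are an orthogonal basis of $\mathfrak{so}(d)$ with equal lengths. So $-\sum_{j,l}d\rho(Z_{jl})^2$ is $4db^2$ plus the Casimir operator of $\sigma$, suitably normalized. It is therefore a scalar, which we call $|\rho|^2$. Since the $Z_{jl}$ span the Lie algebra, we have
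\begin{equation}\label{eq:casimir}
\sum_{j,l}|d\rho(Z_{jl})v|^2=|\rho|^2|v|^2,\qquad\|d\rho(Z)\|_{\mathrm{op}}\ll|\rho|\,|Z|
\end{equation}
for all $v\in V$ and all $Z$. If $\sigma$ is trivial, then $|\rho|=2\sqrt d\,|b|$. Otherwise $|\rho|\gg1$, because $M$ is compact and connected. Put
\[
\lambda=1+|\rho|,\qquad\E(F)=\langle\Delta F,F\rangle+\|DF\|^2+\lambda^{-1}[F]^2.
\]
The parameter $L$ does not appear in the next two statements, and their constants depend only on $\Gamma$, $S$, and $\kappa$.

\begin{proposition}\label{pro:coercive}
There exists $c>0$ such that for all $b$ and $\sigma$, and all regular $F$ of type $\sigma$ with mean zero, we have $c\|F\|^2\le\E(F)$.
\end{proposition}

\begin{proposition}\label{pro:LY}
There exists $C_1>0$ such that for all $b$ and $\sigma$, and all regular $F$ of type $\sigma$,
\[
\lambda^{-1}[UF]^2\le C_1\bigl(\|F\|^2+\|DF\|^2+\lambda^{-1}[F]^2\bigr).
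\]
\end{proposition}

\begin{proof}[Proof that Propositions \ref{pro:coercive} and \ref{pro:LY} imply Theorem \ref{thm:contraction}]
Fix $L\ge1$ so large that $\theta=(1+c)^{-1}+2e^{-L}C_1<1$. For $F$ of type $\sigma$ with mean zero and $[F]<\infty$, put
\[
\mathcal N(F)=\|F\|^2+2e^{-L}\lambda^{-1}[F]^2,\qquad H=W_bF.
\]
By \eqref{eq:W},
\[
\|H\|^2+\|DH\|^2+\lambda^{-1}[H]^2\le\mathcal N(F).
\]
Hence Proposition \ref{pro:LY} gives $\lambda^{-1}[UH]^2\le C_1\mathcal N(F)$, while \eqref{eq:U} and Proposition \ref{pro:coercive} give
\[
(1+c)\|UH\|^2\le\|H\|^2-\langle\Delta H,H\rangle+\E(H)\le\mathcal N(F).
\]
Therefore $\mathcal N(UW_bF)\le\theta\mathcal N(F)$. Iterating, and using $2e^{-L}\lambda^{-1}\le1$, we get
\begin{equation}\label{eq:onetype}
\|(UW_b)^kF\|^2\le\theta^k\bigl(\|F\|^2+[F]^2\bigr).
\end{equation}

Now let $\phi\in C(\Omega')$ have mean zero and $[\phi]<\infty$. Suppose first that $\phi$ is isotypic for the right action of $M$. Then $F(x)=(m\mapsto\phi(xm))$ takes values in one isotypic component $V$ of $L^2(M)$, and has type $\sigma$, where $\sigma$ is left translation on $V$. The map $\phi\mapsto F$ preserves $\|\cdot\|$ and $[\cdot]$ and commutes with $U$ and $W_b$. So the theorem follows from \eqref{eq:onetype} in this case.

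In general, the isotypic components of $\phi$ are continuous and have mean zero. They are orthogonal for both $\|\cdot\|$ and $[\cdot]$, since these seminorms are Hilbertian and $M$-invariant. As $UW_b$ commutes with $M$, we can sum the bound over the components.
\end{proof}

\section{The commutation identity and proof of Proposition \ref{pro:LY}}\label{sec:pentagon}

Both propositions come from comparing the two orders in which one can make a stable move and an unstable move. Fix a sufficiently small $r_0\in(0,1)$ depending only on $d$. For $u\in B_3$ and $w\in B_{r_0}$, put
\[
\tilde u=n^-_{-w}(u),\qquad\tilde w=n^-_{-u}(w),\qquad J=1-2\langle u,w\rangle+|u|^2|w|^2.
\]
By \eqref{eq:nminus}, we have $\tilde u=u+O(|w|)$, $|\tilde u|\le4$, and $|\tilde w|\le2|w|$. Moreover $J=1+O(|w|)$ lies in $[\frac12,2]$. The maps $n_w^-n^+_{\tilde u}$ and $n_u^+n^-_{\tilde w}$ both send $0$ to $u$ and $\infty$ to $\iota(w)$. Hence
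\begin{equation}\label{eq:commute}
n_w^-n^+_{\tilde u}=n_u^+n^-_{\tilde w}h\qquad\text{for some }h=h(u,w)\in AM.
\end{equation}
Differentiating at $0$ gives $h=(n_w^-)'(\tilde u)$. By \eqref{eq:nminus}, $n_w^-(z)=z+|z|^2w-2\langle z,w\rangle z+O(|w|^2)$, smoothly in $z\in B_4$. It follows that $h=I+Z(u,w)+O(|w|^2)$. Thus $h=\exp(Z')$ with $Z'=Z(u,w)+O(|w|^2)$ in the Lie algebra of $AM$, and \eqref{eq:casimir} yields
\begin{equation}\label{eq:taylor}
\|\rho(h)-I\|_{\mathrm{op}}\ll|\rho||w|,\qquad
\|\rho(h)-I-d\rho(Z(u,w))\|_{\mathrm{op}}\ll|\rho|\lambda|w|^2.
\end{equation}
Finally, \eqref{eq:conformal} and \eqref{eq:nminus} give the changes of variables
\begin{equation}\label{eq:change}
d\mu^+_{xn_w^-}(\tilde u)=J^{-\delta}\,d\mu_x^+(u),\qquad d\mu^-_{xn_u^+}(\tilde w)=J^{-\delta}\,d\mu_x^-(w),
\end{equation}
the first for fixed $w$ and the second for fixed $u$.

By \eqref{eq:commute}, each triple $(x,u,w)$ determines a closed pentagon with vertices
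\[
x,\qquad x_1=xn_u^+,\qquad x_2=x_1n^-_{\tilde w},\qquad x_3=x_2h=x_4n^+_{\tilde u},\qquad x_4=xn_w^-.
\]
For $0<r\le r_0$ and a function $f$ of $(x,u,w)$, put
\[
\|f\|_{(r)}^2=r^{-\delta}\int_{\Omega'}\int_{B_3}\int_{B_r}|f|^2\,d\mu_x^-(w)\,d\mu_x^+(u)\,d\nu(x).
\]
On the support of this measure all five vertices lie in $\Omega'$.

\begin{lemma}\label{lem:sides}
For all $0<r\le r_0$ and all regular $F$ of type $\sigma$, we have
\begin{align*}
\|F(x)\|_{(r)}+\|F(x_1)\|_{(r)}&\ll\|F\|,\\
\|F(x_1)-F(x)\|_{(r)}+\|F(x_3)-F(x_4)\|_{(r)}&\ll\omega^+(F,4),\\
\|F(x_4)-F(x)\|_{(r)}+\|F(x_2)-F(x_1)\|_{(r)}&\ll\omega^-(F,2r),\\
\|F(x_3)-\rho(h)^{-1}F(x_2)\|_{(r)}&\ll r\|DF\|.
\end{align*}
\end{lemma}

\begin{proof}
The terms which involve only $x$, $x_1$, and $x_4$ are bounded by Lemma \ref{lem:spread} and \eqref{eq:transport}. For the side from $x_4$ to $x_3$, change the variable $u$ to $\tilde u$ by \eqref{eq:change}. The $u$-integral is then $\ll f(xn_w^-)$, where
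\[
f(y)=\int_{B_4}|F(yn_v^+)-F(y)|^2\,d\mu_y^+(v),
\]
and \eqref{eq:transport} applies. For the side from $x_1$ to $x_2$, change $w$ to $\tilde w$ and argue in the same way.

The latter change of variables, followed by two applications of \eqref{eq:transport}, also shows that $\|f(x_2)\|_{(r)}\ll\|f\|$ for every continuous $f$. Write $h=a_tm$, so that $|t|\le Cr$ with $C\ll1$. Then
\[
|F(x_3)-\rho(h)^{-1}F(x_2)|=|e^{-ibt}F(x_2a_t)-F(x_2)|\le\int_{-Cr}^{Cr}|T_sDF(x_2)|\,ds.
\]
Minkowski's inequality gives the last bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:LY}]
Let $|w|\le r\le r_0$. As $\tilde u$ ranges over $\supp\chi=B_2$, the point $u=n_w^-(\tilde u)$ stays in $B_3$. So \eqref{eq:change} gives
\[
\Delta F(x_4)=\int_{B_3}\chi(\tilde u)J^{-\delta}\bigl(F(x_4)-F(x_3)\bigr)\,d\mu_x^+(u).
\]
Since $\chi(\tilde u)J^{-\delta}=\chi(u)+O(r)$, we find that $|\Delta F(x_4)-\Delta F(x)|$ is at most a constant times
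\[
\int_{B_3}\Bigl(r|F(x_1)-F(x)|+|F(x_4)-F(x)|+|F(x_3)-F(x_1)|\Bigr)\,d\mu_x^+(u).
\]
By \eqref{eq:taylor},
\[
|F(x_3)-F(x_1)|\ll|F(x_3)-\rho(h)^{-1}F(x_2)|+|F(x_2)-F(x_1)|+\lambda r|F(x_1)|.
\]
The Cauchy--Schwarz inequality in $u$ and Lemma \ref{lem:sides} now give
\[
\omega^-(\Delta F,r)\ll\omega^-(F,2r)+r\bigl(\lambda\|F\|+\|DF\|\bigr).
\]
Use this for $r\le r_0/\lambda$, and use $\omega^-(\Delta F,r)\ll\|F\|$ for larger $r$. Squaring and integrating against $dr/r^2$, we obtain
\[
[\Delta F]^2\ll[F]^2+\lambda\|F\|^2+\lambda^{-1}\|DF\|^2.
\]
The proposition follows since $[UF]\le[F]+[\Delta F]$ and $\lambda\ge1$.
\end{proof}

\section{A Poincar\'e inequality and proof of Proposition \ref{pro:coercive}}\label{sec:poincare}

We first note that $\E$ controls the unstable oscillation at any fixed radius $R\ge1$. Let $F$ be regular and $t=\log R$. Then $\|T_tF-e^{ibt}F\|\le t\|DF\|$, so \eqref{eq:omega} and \eqref{eq:U} give
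\begin{equation}\label{eq:radius}
\omega^+(F,R)=\omega^+(T_tF,1)\ll\omega^+(F,1)+t\|DF\|\ll(1+\log R)\,\E(F)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:commutator}
For all $b$ and $\sigma$, and all regular $F$ of type $\sigma$, we have
\[
\lambda^{-2}|\rho|^2\|F\|^2\ll\E(F).
\]
\end{lemma}

\begin{proof}
Let $r=\epsilon/\lambda$, where $\epsilon\in(0,r_0]$ will be chosen below. Going once around the pentagon and using that $\rho(h)$ is unitary, we get
\begin{multline*}
|\rho(h)F(x)-F(x)|\le|F(x)-F(x_1)|+|F(x_1)-F(x_2)|\\
+|\rho(h)^{-1}F(x_2)-F(x_3)|+|F(x_3)-F(x_4)|+|F(x_4)-F(x)|.
\end{multline*}
By Lemma \ref{lem:sides}, \eqref{eq:onescale}, and \eqref{eq:radius}, it follows that
\[
\|\rho(h)F(x)-F(x)\|_{(r)}^2\ll\E(F).
\]
On the other hand, $Z(u,w)$ is bilinear. Applying Lemma \ref{lem:spread} in $w$ and then in $u$, and using \eqref{eq:casimir}, we get
\[
\|d\rho(Z(u,w))F(x)\|_{(r)}^2\gg r^2\sum_{j,l}\|d\rho(Z_{jl})F\|^2=r^2|\rho|^2\|F\|^2.
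\]
So by \eqref{eq:taylor} there are $c_2,C_2>0$, depending only on $\Gamma$, with
\[
\|\rho(h)F(x)-F(x)\|_{(r)}\ge(c_2-C_2\epsilon)\,r|\rho|\,\|F\|.
\]
Take $\epsilon=\min(r_0,c_2/(2C_2))$ and compare the two bounds.
\end{proof}

The next lemma is the only place where $\Gamma'$ is required to be $\kappa$-expanding.

\begin{lemma}\label{lem:poincare}
There exists $R\ge1$, depending only on $\Gamma$ and $S$, such that for all regular $M$-invariant $F:\Omega'\to\mathbb C$ with mean zero,
\[
\|F\|^2\ll\mathcal D:=\omega^+(F,R)^2+\omega^-(F,R)^2+\|XF\|^2.
\]
\end{lemma}

\begin{proof}
Equip $\Gamma'\backslash\Gamma$ with the uniform probability measure. Define $\mathbf F:\tilde\Omega\to\ell^2(\Gamma'\backslash\Gamma)$ by $\mathbf F(g)(\Gamma'\gamma)=F(\Gamma'\gamma g)$, so that $\mathbf F(\gamma g)=\pi(\gamma)\mathbf F(g)$. Fix a relatively compact Borel fundamental domain $\mathcal F$ for $\Gamma$ in $\tilde\Omega$. Then $\|F\|^2=\int_{\mathcal F}|\mathbf F|^2\,d\BMS$, and the three terms of $\mathcal D$ unfold in the same way. A fixed compact subset of $\tilde\Omega$ is covered by finitely many translates of $\mathcal F$. So the corresponding integrals over any fixed compact set are $\ll\mathcal D$.

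Fix a compact set $\mathcal K\subset\tilde\Omega$ containing $\mathcal F$ and $s\mathcal F$ for all $s\in S$. We claim that for a suitable $R$,
\begin{equation}\label{eq:claim}
\int_{\mathcal K}\int_{\mathcal K}|\mathbf F(g)-\mathbf F(g')|^2\,d\BMS(g)\,d\BMS(g')\ll\mathcal D.
\end{equation}
Granting this, let $v=\int_{\mathcal F}\mathbf F\,d\BMS$. Then $v$ has mean zero, and $\pi(s)v=\int_{s\mathcal F}\mathbf F\,d\BMS$. By Jensen's inequality and \eqref{eq:claim},
\[
\int_{\mathcal F}|\mathbf F-v|^2\,d\BMS\ll\mathcal D,\qquad|\pi(s)v-v|^2\ll\mathcal D\quad(s\in S).
\]
Expansion gives $|v|^2\ll\mathcal D$, and the lemma follows.

To prove \eqref{eq:claim}, use Hopf coordinates $(\xi,\zeta,t)$. On compact sets, $\BMS$ is comparable to $d\mu(\xi)\,d\mu(\zeta)\,dt\,dm$. Call two points of $\Lambda$ \emph{separated} if their visual distance is at least $\epsilon$. Choose $\epsilon>0$ so small that every frame in $\mathcal K$ has separated endpoints and $|t|\le1/\epsilon$, and every visual $\epsilon$-ball has measure at most $\mu(\Lambda)/4$.

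Suppose that $\xi$ and $\xi'$ are both separated from $\zeta$, and that $g$ has coordinates $(\xi,\zeta,t)$ with $t\in[0,1]$. There is a unique $u$ with $(gn_u^+)^+=\xi'$. By compactness, there is $R\ge\max(1,1/\epsilon)$ depending only on $\epsilon$ such that $|u|\le R$ and the time coordinate of $gn_u^+$ lies in $[-R,R]$. Also $d\mu(\xi')\ll d\mu_g^+(u)$. We take $R$ so that the same holds for $n_u^-$, with the two endpoints exchanged.

For separated $\xi$ and $\zeta$, put
\[
f(\xi,\zeta)=\mathbf F(\xi,\zeta,0),\qquad\varepsilon(\xi,\zeta)^2=\int_{-R}^R|X\mathbf F(\xi,\zeta,t)|^2\,dt.
\]
Then the integral of $\varepsilon^2$ over separated pairs is $\ll\mathcal D$, and
\begin{equation}\label{eq:time}
|\mathbf F(\xi,\zeta,t)-f(\xi,\zeta)|\ll\varepsilon(\xi,\zeta)\qquad(|t|\le R).
\end{equation}
With $g$ and $u$ as above, it follows that
\[
|f(\xi,\zeta)-f(\xi',\zeta)|\ll|\mathbf F(g)-\mathbf F(gn_u^+)|+\varepsilon(\xi,\zeta)+\varepsilon(\xi',\zeta).
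\]
Square this and integrate over $\xi'$ and $g$. Doing the same with $n_u^-$, we get
\begin{equation}\label{eq:moves}
\int|f(\xi,\zeta)-f(\xi',\zeta)|^2\,d\mu^{\otimes3}+\int|f(\xi,\zeta)-f(\xi,\zeta')|^2\,d\mu^{\otimes3}\ll\mathcal D,
\end{equation}
where each integral is over the triples for which both displayed pairs are separated.

Given separated pairs $(\xi,\zeta)$ and $(\xi',\zeta')$, the points $\zeta''$ separated from both $\xi$ and $\xi'$ have measure at least $\mu(\Lambda)/2$. Apply the triangle inequality along
\[
(\xi,\zeta)\to(\xi,\zeta'')\to(\xi',\zeta'')\to(\xi',\zeta'),
\]
square, and average over such $\zeta''$. By \eqref{eq:moves}, the integral of $|f(\xi,\zeta)-f(\xi',\zeta')|^2$ over all pairs of separated pairs is $\ll\mathcal D$. Together with \eqref{eq:time}, this proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:coercive}]
If $\sigma$ is nontrivial or $|b|\ge1$, then $|\rho|\gg\lambda$, and Lemma \ref{lem:commutator} suffices. Otherwise $F$ is $M$-invariant and $\lambda\ll1$. In this case Lemma \ref{lem:commutator} gives $b^2\|F\|^2\ll\E(F)$, and hence
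\[
\|XF\|^2\le2\|DF\|^2+2b^2\|F\|^2\ll\E(F).
\]
By \eqref{eq:radius} and \eqref{eq:onescale}, we also have $\omega^\pm(F,R)^2\ll\E(F)$. Now apply Lemma \ref{lem:poincare}.
\end{proof}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:main}}\label{sec:proofs}

\subsection{Proof that Theorem \ref{thm:contraction} implies Theorem \ref{thm:general}}
Fix $L$ and $\theta$ from Theorem \ref{thm:contraction}. After subtracting a constant from $\phi$ and rescaling, we may assume that $\nu(\phi)=0$ and that $\phi$ and $\psi$ have $C^1$ norm at most one. We must bound $\Upsilon(t)=\langle T_t\phi,\psi\rangle$, and may assume that $t\ge L+1$. Put
\[
k=\lfloor t/(L+1)\rfloor,\qquad s=t-kL\ge k,\qquad f(\tau)=p_k(\tau)\Upsilon(s+\tau).
\]
Then $\Upsilon(t)=\sqrt{2\pi k}\,f(kL)$. Since $p_k$ is the $k$-fold convolution of $p_1$,
\[
\hat f(b)=\int_\R f(\tau)e^{-ib\tau}\,d\tau=\langle W_b^k\phi,T_{-s}\psi\rangle.
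\]
We insert the operators $U$ by means of the telescoping identity
\[
W_b^k-(UW_b)^k=\sum_{j=0}^{k-1}W_b^j\,\Delta\,W_b(UW_b)^{k-1-j}.
\]
As $U$ and $W_b$ have norm at most one and $\Delta$ is self-adjoint, this gives
\[
|\hat f(b)|\le\|(UW_b)^k\phi\|+\sum_{j=0}^{k-1}\|\Delta(W_b^*)^jT_{-s}\psi\|.
\]
The first term is $\ll\theta^{k/2}$ by Theorem \ref{thm:contraction} and \eqref{eq:C1}. For the sum, \eqref{eq:U}, \eqref{eq:omega}, and \eqref{eq:C1} show that
\[
\|\Delta T_{-\tau}\psi\|\ll\omega^+(\psi,2e^{-\tau})\ll e^{-\tau}\qquad\text{for all }\tau\in\R.
\]
So the term $j=0$ is $\ll e^{-s}$, and the term $j\ge1$ is
\[
\ll\int_\R p_j(\tau)e^{-s-\tau}\,d\tau=e^{-s}e^{-j(L-\frac12)}.
\]
Hence $|\hat f(b)|\ll\theta^{k/2}+e^{-k}\ll e^{-2\eta_0k}$ for some $\eta_0>0$ depending only on $\theta$, uniformly in $b$.

Next, $\Upsilon$ is $C^2$, with $\Upsilon'(\tau)=\langle T_\tau X\phi,\psi\rangle$ and $\Upsilon''(\tau)=-\langle T_\tau X\phi,X\psi\rangle$. Thus $\Upsilon$, $\Upsilon'$, and $\Upsilon''$ are $O(1)$. The $L^1$ norms of $p_k$, $p_k'$, and $p_k''$ are also $O(1)$, so $|\hat f(b)|\ll b^{-2}$. By Fourier inversion,
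\[
|\Upsilon(t)|\ll\sqrt k\int_\R\min\bigl(e^{-2\eta_0k},b^{-2}\bigr)\,db\ll\sqrt k\,e^{-\eta_0k}.
\]
This proves Theorem \ref{thm:general} with $\eta=\eta_0/(2L+2)$.\qed

\subsection{Proof that Theorem \ref{thm:general} implies Theorem \ref{thm:main}}\label{subsec:arith}
We use the following result.

\begin{theorem}[{Salehi Golsefidy--Varj\'u \cite[Corollary 6]{GV12}}]\label{thm:GV}
Let $\K$ be a number field, and let $\tilde\Gamma<\GL_N(\K)$ be generated by a finite symmetric set $\tilde S$. If the Zariski closure of $\tilde\Gamma$ is semisimple, then the Cayley graphs of $\pi_\q(\tilde\Gamma)$ with respect to $\pi_\q(\tilde S)$ form a family of expanders as $\q$ ranges over the square-free ideals of $\OK$ whose prime factors all have sufficiently large norm.
\end{theorem}

Being convex cocompact, $\Gamma$ has a finite symmetric generating set $S$, which we take to contain the identity. The finite set $\tilde S=\tilde\pi^{-1}(S)$ then generates $\tilde\Gamma$. The Zariski closure of $\tilde\Gamma$ maps onto $\mathbf G$, so it has full dimension and equals the connected semisimple group $\tilde{\mathbf G}$. Thus Theorem \ref{thm:GV} applies. Let $\q_0$ be a nonzero proper ideal divisible by the finitely many excluded primes, and let $\q$ be square-free and coprime to $\q_0$.

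By the discrete Cheeger inequality \cite[Section 4.5]{HLW06}, the Cayley graphs in Theorem \ref{thm:GV} have a uniform spectral gap. The group $\Gamma_\q\backslash\Gamma$ is a quotient of $\pi_\q(\tilde\Gamma)$. Pulling back functions, we see that $\Gamma_\q$ is $\kappa$-expanding for some $\kappa>0$ independent of $\q$. Moreover,
\[
\BMS_\q=[\Gamma:\Gamma_\q]\,\nu,\qquad[\Gamma:\Gamma_\q]\le\#\pi_\q(\tilde\Gamma)\le N_\K(\q)^{N^2}.
\]
Multiplying the estimate of Theorem \ref{thm:general} for $\Gamma'=\Gamma_\q$ by $[\Gamma:\Gamma_\q]$ proves Theorem \ref{thm:main}.\qed

\end{document}
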